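\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[numbers]{natbib}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{\bf{Remark}}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bone}{\mathbf{1}}

\title{Discrete chaos, Donsker's theorem and\\ generalized Hermite processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\blfootnote{\textbf{AMS Classification:} 60G18, 60F17}
We give a short proof of the non-central limit theorem of Bai and Taqqu, by which the normalized partial sums of a long-range dependent discrete chaos process converge weakly to a generalized Hermite process. Doob's inequality removes the terms containing a short lag, uniformly in time. The remaining kernel is square-integrable and can be replaced by a step function, for which the result is immediate from Donsker's theorem. No covariance asymptotics, tightness criterion or limit theorem for polynomial forms is needed. The argument also covers kernels outside the class treated originally.
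\end{abstract}

\section{Introduction}\label{Sec:intro}

Let $\{\epsilon_i,i\in\Z\}$ be i.i.d.\ with mean $0$ and variance $1$. A \emph{discrete chaos process} of order $k\ge1$ is a stationary sequence
\begin{equation}\label{eq:X}
X(n)=\sideset{}{'}\sum_{i_1,\ldots,i_k\ge1}a(i_1,\ldots,i_k)\,\epsilon_{n-i_1}\cdots\epsilon_{n-i_k},
\end{equation}
where the prime restricts the sum to distinct \emph{lags} $i_1,\ldots,i_k$. When $a$ decays slowly, the partial sums of $X(n)$ have limits other than Brownian motion. For $k=1$ one finds fractional Brownian motion (\citet{davydov}). When $a$ is a product of equal powers of the lags, one finds the Hermite processes of \citet{dobrushin:major} and \citet{taqqu}, as shown by \citet{surgailis}.

\citet{bai:taqqu} allowed $a$ to behave like a general homogeneous function $g$, belonging to what they call Class (L). Their main limit theorem (Theorem 6.5 there) states that
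\begin{equation}\label{eq:Y}
Y_N(t):=\frac1{N^H}\sum_{n=1}^{[Nt]}X(n)
\end{equation}
converges weakly in $D[0,1]$ to the \emph{generalized Hermite process} with kernel $g$. This is a self-similar process of index $H\in(1/2,1)$ in the $k$-th Wiener chaos, which goes back to \citet{mori:oodaira}.

The proof in \cite{bai:taqqu} has four components. The variable $Y_N(t)$ is rewritten as one polynomial form, whose rescaled coefficients are shown to converge in $L^2(\R^k)$; this requires an estimate for rounding near the singularities of $g$ and a bound on a remainder. A general theorem on the convergence of polynomial forms to multiple integrals (Proposition 14.3.2 of \citet{gks}) then gives the finite-dimensional distributions. The asymptotics of the autocovariance are computed separately. Tightness then follows from a moment criterion. The same scheme is used in the later work \cite{bai:taqqu:diag}, and we do not know of a different proof.

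In this paper, we replace these components by one approximation in the uniform norm. It rests on two observations.
\begin{enumerate}[(i)]
\item The terms of (\ref{eq:X}) whose \emph{smallest} lag equals $r$ form a martingale difference sequence in $n$. By Doob's inequality, all the terms with smallest lag at most $\delta N$ contribute only $O(\delta^{H-1/2})$ to $\E\sup_t|Y_N(t)|$.
\item On $(\delta,\infty)^k$ the kernel $g$ is square-integrable, so the triangle inequality suffices to replace it by a step function. For a step function, $X(n)$ is a polynomial in finitely many increments of a random walk, and Donsker's theorem applies.
\end{enumerate}
Apart from the construction of the Wiener-It\^o integral and textbook facts on weak convergence, the results of Doob and Donsker are all that we quote. Nothing is taken from \cite{bai:taqqu} except the definitions. Its results on fractionally filtered sequences and on mixed multivariate limits are not considered here.

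The tools themselves are classical. The decomposition in (i) is the decomposition into martingale projections of \citet{hannan} and \citet{mcleish}; see also \citet{wu}. It is applied to long memory by \citet{ho:hsing} and \citet{dmp}. A truncation combined with a maximal inequality is also the method of \citet{benhariz} for functions of Gaussian sequences, and Gaussian fractional limits are derived from the random walk by continuous mapping in \citet{hjms}. Step functions are the usual device for proving the theorem on polynomial forms mentioned above. What we add is to cut the smallest lag at the scale $\delta N$ and to approximate $g$ itself, before summing over time. This is what yields the functional theorem in one stroke.

The paper is organized as follows. Section \ref{Sec:review} recalls the definitions. Section \ref{Sec:max} contains the maximal inequality. In Section \ref{Sec:NCLT}, we prove the limit theorem and then weaken its assumptions.

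\section{Brief review of generalized Hermite processes and discrete chaos}\label{Sec:review}

We write $\R_+=(0,\infty)$, $\Z_+=\{1,2,\ldots\}$, $\bone=(1,\ldots,1)$, $\min\bx=\min_jx_j$ and
\[
\Delta_\delta=(\delta,\infty)^k.
\]
The integer part $[\bx]$ is taken in each coordinate, and functions on $\R_+^k$ are extended by zero to $\R^k$. The norm of $L^2(\Omega)$ is $\|\cdot\|_2$, and $\|\cdot\|_\infty$ is the supremum over $t\in[0,1]$. The symbol $\Rightarrow$ stands for weak convergence in $D[0,1]$ under $\|\cdot\|_\infty$, which implies weak convergence in the Skorohod topology. Our processes jump only at rational times, so they take values in a separable subspace and measurability causes no difficulty. The constant $C$ depends only on the data $k,g,g^*,a,L$ introduced below.

Let $W$ be a two-sided Brownian motion. We use the following basic facts about its $k$-tuple Wiener-It\^o integral $I_k$ (Section 1.1.2 of \citet{nualart}).
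\begin{enumerate}
\item $I_k:L^2(\R^k)\to L^2(\Omega)$ is linear and bounded, and $I_k(1_{A_1\times\cdots\times A_k})=W(A_1)\cdots W(A_k)$ for pairwise disjoint bounded intervals $A_j$.
\item Call $f$ \emph{elementary} if it is a finite linear combination of indicators of boxes $\prod_{j=1}^k(u_j,v_j]\subset\R_+^k$ with bounded, pairwise disjoint sides. The elementary functions vanishing outside $\Delta_\delta$ are dense in $L^2(\Delta_\delta)$.
\end{enumerate}

Throughout, we fix
\[
\alpha\in\Big(-\frac{k+1}2,-\frac k2\Big),\qquad H=\alpha+\frac k2+1\in\Big(\frac12,1\Big).
\]

\begin{Def}\label{Def:L}
A measurable function $g$ on $\R_+^k$ is of \emph{Class (L)} if
\begin{enumerate}
\item $g(\lambda\bx)=\lambda^\alpha g(\bx)$ for all $\lambda>0$, and $g$ is continuous a.e.;
\item $|g|\le g^*$ a.e.\ and on $\Z_+^k$, where $g^*$ is a finite sum of terms $c\prod_{j=1}^kx_j^{\gamma_j}$ with $c>0$, $\gamma_j\in(-1,-1/2)$ and $\sum_j\gamma_j=\alpha$.
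\end{enumerate}
\end{Def}

\begin{Rem}
In \cite{bai:taqqu}, the bound $|g|\le g^*$ is stated a.e.\ and is used at lattice points as well. It has to be read in this way for $X(n)$ to be defined. For $k=2$, resetting $g(\lambda,\lambda m)=\lambda^\alpha$ for $\lambda>0$ and $m=2,3,\ldots$ changes $g$ only on a closed null subset of $\R_+^2$, but makes $\sum_mg(1,m)^2$ infinite. The lattice points on the diagonals do not matter: one may set $a=0$ there without affecting anything below.
\end{Rem}

For a function $f$ on $\R_+^k$ and $t\in[0,1]$, put
\[
h_t^f(\bx)=\int_0^tf(s\bone-\bx)\,ds,\qquad Z^f(t)=I_k(h_t^f),
\]
whenever $h_t^{|f|}\in L^2(\R^k)$. This is the case if $f$ is square-integrable, since by Minkowski's inequality
\begin{equation}\label{eq:mink}
\|h_t^f\|_{L^2(\R^k)}\le\|f\|_{L^2(\R_+^k)}.
\end{equation}
It is also the case if $g$ is of Class (L):
\begin{equation}\label{eq:exist}
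h_t^{|g|}\in L^2(\R^k).
\end{equation}
Indeed, for $\gamma\in(-1,-1/2)$, scaling gives $\int_\R(s-x)_+^\gamma(s'-x)_+^\gamma dx=c_\gamma|s-s'|^{2\gamma+1}$ with $c_\gamma<\infty$. Hence, for each term $f$ of $g^*$, we have $\|h_t^f\|_{L^2(\R^k)}^2=C\int_0^t\int_0^t|s-s'|^{2H-2}ds\,ds'<\infty$. The process $Z:=Z^g$ is the \emph{generalized Hermite process} with kernel $g$.

\begin{Def}\label{Def:LRD}
The process (\ref{eq:X}) is \emph{long-range dependent} (LRD) with kernel $g$ if $a(\bi)=g(\bi)L(\bi)$, where $g$ is of Class (L), $L$ is bounded, and $L([N\bx]+\mathbf B(N))\to1$ as $N\to\infty$ for each $\bx\in\R_+^k$ and each bounded sequence $\mathbf B(N)$ in $\Z^k$.
\end{Def}

In this case $|a|\le Cg^*$. In particular $a\in\ell^2(\Z_+^k)$, because every $2\gamma_j<-1$.

\section{A maximal inequality for discrete chaos}\label{Sec:max}

For $b\in\ell^2(\Z_+^k)$, let $X_b(n)$ be the sum (\ref{eq:X}) with $b$ in place of $a$. Products of the $\epsilon_i$ over different index sets are orthonormal, and each set of $k$ lags occurs $k!$ times. The sum therefore converges in $L^2(\Omega)$, and
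\begin{equation}\label{eq:iso}
\|X_b(n)\|_2\le\sqrt{k!}\,\|b\|_{\ell^2}.
\end{equation}
We measure the part of $b$ with smallest lag $r\in\Z_+$ by
\[
p_r(b)=\Big(\sum_{\min\bi=r}b(\bi)^2\Big)^{1/2}.
\]

\begin{Lem}\label{Lem:max}
For every $R>0$ and $N\in\Z_+$,
\[
\E\max_{m\le N}\Big|\sum_{n=1}^mX_b(n)\Big|\le\sqrt{k!}\,\bigg\{2\sqrt N\sum_{r\le R}p_r(b)+N\Big(\sum_{\min\bi>R}b(\bi)^2\Big)^{1/2}\bigg\}.
\]
\end{Lem}

\begin{proof}
Write $b=\sum_{r\le R}b_r+b'$, where $b_r=b1_{\{\min\bi=r\}}$ and $b'=b1_{\{\min\bi>R\}}$. Since the lags are distinct, $X_{b_r}(n)$ is $\epsilon_{n-r}$ times a function of $\{\epsilon_l,l<n-r\}$. For fixed $r$, the partial sums $M_m=\sum_{n=1}^mX_{b_r}(n)$ thus form a martingale. By Doob's inequality and (\ref{eq:iso}),
\[
\big\|\max_{m\le N}|M_m|\big\|_2\le2\|M_N\|_2\le2\sqrt{k!N}\,p_r(b).
\]
For $b'$, bound the maximum by $\sum_{n=1}^N|X_{b'}(n)|$ and use (\ref{eq:iso}) again.
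\end{proof}

\section{Non-central limit theorem}\label{Sec:NCLT}

\subsection{Elementary kernels}

For elementary $f$, let $Y_N^f$ be the normalized sum (\ref{eq:Y}) formed with the coefficients $N^\alpha f(\bi/N)$ in place of $a(\bi)$. Both $Y_N^f$ and $Z^f$ are linear in $f$.

Define the two-sided random walk $S$ by $S(0)=0$ and $S(n)-S(n-1)=\epsilon_n$, and let $W_N(s)=N^{-1/2}S([Ns])$. Donsker's theorem states that $W_N$ converges weakly to $W$ on every bounded interval (Theorem 14.1 of \citet{billingsley}, applied to the two independent halves of the walk).

\begin{Lem}\label{Lem:elem}
If $f$ is elementary, then $Z^f$ has a continuous version and $Y_N^f\Rightarrow Z^f$.
\end{Lem}

\begin{proof}
Let $f$ first be the indicator of a box $\prod_j(u_j,v_j]$ with disjoint sides. The prime in (\ref{eq:X}) is then superfluous, and the sum factorizes into the terms
\[
\sum_{Nu_j<i\le Nv_j}\epsilon_{n-i}=S(n-1-[Nu_j])-S(n-1-[Nv_j]).
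\]
Since $\alpha-H=-1-k/2$, this gives
\begin{equation}\label{eq:walk}
Y_N^f(t)=\int_0^{[Nt]/N}\prod_{j=1}^k\Big\{W_N\Big(s-\frac{[Nu_j]}N\Big)-W_N\Big(s-\frac{[Nv_j]}N\Big)\Big\}\,ds.
\end{equation}
The bounded linear map $I_k$ commutes with integration in $s$, so
\begin{equation}\label{eq:brown}
Z^f(t)=\int_0^tI_k\big(f(s\bone-\cdot)\big)\,ds=\int_0^t\prod_{j=1}^k\big\{W(s-u_j)-W(s-v_j)\big\}\,ds,
\end{equation}
which is continuous in $t$. By Donsker's theorem, Skorohod's representation theorem and the continuity of $W$, we may assume that $W_N\to W$ a.s., uniformly on a given bounded interval. Then (\ref{eq:walk}) converges a.s.\ to (\ref{eq:brown}), uniformly in $t$. One representation serves for finitely many boxes at once, so the general case follows by linearity.
\end{proof}

\subsection{Kernels of Class (L)}

The following is Theorem 6.5 of \citet{bai:taqqu}.

\begin{Thm}\label{Thm:main}
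If $\{X(n)\}$ is LRD with kernel $g$, then $Z$ has a continuous version and $Y_N\Rightarrow Z$.
\end{Thm}

\begin{proof}
Let $\delta$ run through $2^{-1},2^{-2},\ldots$. Since $g^*\in L^2(\Delta_\delta)$, there is an elementary function $f_\delta$, vanishing outside $\Delta_\delta$, with $\|g-f_\delta\|_{L^2(\Delta_\delta)}\le\delta^{H-1/2}$. We claim that
\begin{equation}\label{eq:key}
\limsup_{N\to\infty}\E\|Y_N-Y_N^{f_\delta}\|_\infty\le C\delta^{H-1/2}.
\end{equation}
Apply Lemma \ref{Lem:max} with $R=\delta N$ and $b(\bi)=a(\bi)-N^\alpha f_\delta(\bi/N)$. As $b(\bi)=a(\bi)$ when $\min\bi\le\delta N$, we get
\begin{equation}\label{eq:two}
\E\|Y_N-Y_N^{f_\delta}\|_\infty\le CN^{1/2-H}\sum_{r\le\delta N}p_r(a)+C\Big(N^{2-2H}\sum_{\min\bi>\delta N}b(\bi)^2\Big)^{1/2}.
\end{equation}

\emph{Short lags.} For each term of $g^*$,
\[
\sum_{\min\bi=r}\ \prod_{l=1}^ki_l^{2\gamma_l}\le\sum_{j=1}^kr^{2\gamma_j}\prod_{l\ne j}\sum_{i\ge r}i^{2\gamma_l}\le Cr^{2\alpha+k-1}=Cr^{2H-3}.
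\]
Hence $p_r(a)\le Cr^{H-3/2}$, and since $H>1/2$,
\begin{equation}\label{eq:short}
\sum_{r\le R}p_r(a)\le CR^{H-1/2},\qquad R>0.
\end{equation}
The first term in (\ref{eq:two}) is therefore at most $C\delta^{H-1/2}$.

\emph{Long lags.} Put $\bx_N=([N\bx]+\bone)/N$ and $a_N(\bx)=N^{-\alpha}a(N\bx_N)=g(\bx_N)L([N\bx]+\bone)$. Then $a_N\to g$ a.e. Also $|a_N(\bx)|\le Cg^*(\bx_N)\le Cg^*(\bx)$, because $g^*$ decreases in each variable. By dominated convergence,
\begin{equation}\label{eq:long}
a_N\to g\quad\text{in }L^2(\Delta_\rho)\text{ for every }\rho>0.
\end{equation}
Moreover, $f_\delta(\bx_N)\to f_\delta(\bx)$ in $L^2(\R_+^k)$, while $1_{\Delta_\delta}(\bx_N)$ tends a.e.\ to $1_{\Delta_\delta}(\bx)$ and vanishes outside $\Delta_{\delta/2}$ for large $N$. Since $2-2H=-2\alpha-k$, it follows that
\[
N^{2-2H}\sum_{\min\bi>\delta N}b(\bi)^2=\int_{\R_+^k}\big(a_N(\bx)-f_\delta(\bx_N)\big)^21_{\Delta_\delta}(\bx_N)\,d\bx\longrightarrow\|g-f_\delta\|_{L^2(\Delta_\delta)}^2.
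\]
This proves (\ref{eq:key}).

\emph{The limit.} Write $g-f_\delta=g1_{\{\min\bx\le\delta\}}+(g-f_\delta)1_{\Delta_\delta}$. Use (\ref{eq:exist}) and dominated convergence for the first part, and (\ref{eq:mink}) for the second. As $\delta\to0$, we obtain $h_t^{f_\delta}\to h_t^g$ in $L^2(\R^k)$, and so $Z^{f_\delta}(t)\to Z(t)$ in $L^2(\Omega)$ for each $t$. Next, Lemma \ref{Lem:elem} for $f_\delta-f_{\delta/2}$, Fatou's lemma and (\ref{eq:key}) give
\[
\E\|Z^{f_\delta}-Z^{f_{\delta/2}}\|_\infty\le\liminf_{N\to\infty}\E\|Y_N^{f_\delta}-Y_N^{f_{\delta/2}}\|_\infty\le C\delta^{H-1/2}.
\]
These bounds are summable over dyadic $\delta$. Hence $Z$ has a continuous version, for which $\E\|Z^{f_\delta}-Z\|_\infty\to0$. Finally, let $F$ be bounded and $1$-Lipschitz for $\|\cdot\|_\infty$. By (\ref{eq:key}) and Lemma \ref{Lem:elem},
\[
\limsup_{N\to\infty}|\E F(Y_N)-\E F(Z)|\le C\delta^{H-1/2}+\E\|Z^{f_\delta}-Z\|_\infty,
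\]
and it remains to let $\delta\to0$.
\end{proof}

\subsection{Kernels outside Class (L)}

The proof of Theorem \ref{Thm:main} is now complete. We close by showing that the same argument needs neither the continuity of $g$ nor the product bound $g^*$.

\begin{Thm}\label{Thm:general}
Let $g\in L^2(\Delta_1)$ be homogeneous of degree $\alpha$ on $\R_+^k$, and let $a\in\ell^2(\Z_+^k)$. If the functions $a_N(\bx)=N^{-\alpha}a([N\bx]+\bone)$ satisfy (\ref{eq:long}), then $Z=Z^g$ is well defined, has a continuous version, and $Y_N\Rightarrow Z$.
\end{Thm}

\begin{proof}
By homogeneity, $\|g\|_{L^2(\Delta_\rho)}^2=C\rho^{2H-2}<\infty$. Apart from this finiteness, the preceding proof used its hypotheses only through (\ref{eq:exist}), (\ref{eq:short}) and (\ref{eq:long}). We check the first two.

Let $g_\rho=|g|1_{\{\rho<\min\bx\le2\rho\}}$. For fixed $\bx$, the function $s\mapsto g_\rho(s\bone-\bx)$ vanishes outside an interval of length $\rho$. By the Cauchy-Schwarz inequality,
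\[
\|h_t^{g_\rho}\|_{L^2(\R^k)}^2\le\rho\,\|g_\rho\|_{L^2(\R_+^k)}^2\le C\rho^{2H-1}.
\]
Summing the norms over $\rho=2^{-1},2^{-2},\ldots$ and applying (\ref{eq:mink}) to $|g|1_{\Delta_1}$ gives (\ref{eq:exist}).

Similarly, $\sum_{r>N}p_r(a)^2=N^{2H-2}\|a_N\|_{L^2(\Delta_1)}^2\le CN^{2H-2}$ for all $N\ge1$, so that $\sum_{N<r\le2N}p_r(a)\le CN^{H-1/2}$. Summing over the powers $N=2^j<R$ and adding $p_1(a)$ gives (\ref{eq:short}).
\end{proof}

\begin{Eg}
Take $k=2$, $0<\theta<1/2$ and
\[
g(x_1,x_2)=|x_1-x_2|^{-\theta}(x_1+x_2)^{\alpha+\theta},\qquad x_1\ne x_2,
\]
with $g=0$ on the diagonal, and let $a=g$ on $\Z_+^2$. This kernel blows up along the diagonal, so it is not of Class (L). Integrating or summing first over $x_1-x_2$ shows that $g\in L^2(\Delta_1)$ and $a\in\ell^2(\Z_+^2)$, since $2\theta<1$ and $\alpha<-1$. If the two coordinates of $\bx_N$ differ, then their distance is at least $|x_1-x_2|/2$. Hence $0\le a_N\le2^\theta g$ a.e., and (\ref{eq:long}) holds by dominated convergence. Theorem \ref{Thm:general} therefore applies.
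\end{Eg}

\end{document}
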